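# On the chain term of the Maxwell relation in liquid Sulphur

Claude

*Autonomous unpublished manuscript*

**Abstract.** The viscosity of liquid Sulphur above $T_\lambda$ has been written as a plateau modulus times a relaxation time seen by photon correlation spectroscopy, with the modulus defined by that same relation. We calculate the chain term instead. For long Rouse chains that break and recombine, we obtain the complex viscosity in closed form at any scission rate, with a proven bound on finite-length corrections and no shuffling approximation. Two-fluid hydrodynamics then gives the light scattering decay, whose mean time depends on the viscosity but not separately on the shear modulus. Estimates with no fitted parameter reproduce the millisecond maximum at $T_\lambda$ and, within factors of a few, the saturation of the reported modulus. A corrected Maxwell relation recovers the terminal shear modulus from the line shape.

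---

A viscosity is the product of a stiffness and a time. In most liquids the stiffness hardly changes on heating while the time shortens, so that flow becomes easier. Sulphur behaves differently. At $T_\lambda=159$ °C its S$_8$ rings begin to polymerize [1], and over the next 25 degrees the viscosity $\eta$ climbs from about $10^{-2}$ to about $10^2$ Pa·s [2]. Sound absorption shows no trace of this, which led to the proposal that the liquid is not viscoelastic [3], and to the counter-proposal of a slow rubberlike process [4]. Scopigno *et al.* [5] then found a slow decay, of mean time $\tau_c$, by infrared photon correlation spectroscopy (IRPCS). They added it to the structural ($\alpha$) term of the Maxwell relation,

$$\eta=(G_\infty-G_c)\tau_\alpha+G_c\tau_c , \tag{1}$$

and identified the plateau modulus $G_c$ with $G_{\rm app}=\eta/\tau_c$. This ratio rises by five decades within ten degrees and saturates at $4$–$8\times10^5$ Pa. Since it is obtained by division, it does not test Eq. (1), and neither its shape nor the maximum of $\tau_c$ at $T_\lambda$ was derived. Later rheometry has been interpreted in terms of reptation and bond breaking [6]. The theory of such "living" chains rests on scaling arguments [7,8], renewal approximations [9], and numerical or asymptotic treatments of population balances [10]. An analytic solution at arbitrary breaking rate exists for reptation when the reactions are replaced by random shuffling [11].

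In this Letter we derive both the chain viscosity and its relation to $\tau_c$. We first solve the stress relaxation of long Rouse chains with explicit scission and recombination. We then find what IRPCS measures in such a liquid, and show that Eq. (1) is a special limit of the result. Finally, we estimate $\tau_c(T)$ and $G_{\rm app}(T)$ from independent data. No new measurement or simulation is reported.

The chains consist of beads joined by Gaussian strands $\mathbf u_m$ of mean square length $b^2$, with

$$\dot{\mathbf u}_m=W(\mathbf u_{m+1}+\mathbf u_{m-1}-2\mathbf u_m)+\text{thermal noise},$$

and $\mathbf u=0$ beyond the ends. The reactions follow the usual mean-field kinetics [8]. Each strand breaks at rate $k$. Each end joins a randomly chosen end at rate $\gamma$, through a new strand drawn from equilibrium. Chain lengths are then geometrically distributed, with a mean of $N$ beads, and detailed balance gives $\gamma=k(N-1)$. The initial modulus $G_c$ is $k_BT$ times the number of strands per unit volume.

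For unentangled chains, $W$ is the segmental rate. For entangled ones, a strand may be read as an entanglement segment, $W$ as the rate of tube rearrangement by constraint release [12], and $G_c$ as the rubbery plateau. This second reading omits reptation and length fluctuations, which act through the chain ends.

Let $G(t)$ be the chain relaxation modulus, $\hat\eta_c(s)$ its Laplace transform, and $\eta_c=\hat\eta_c(0)$. Our first result is that, for $N\to\infty$ and any $k$ and $W$,

$$\hat\eta_c(s)=\frac{G_c}{4W}\,\frac{J_\nu(z)}{J'_\nu(z)},\qquad z=\frac{4W}{k},\qquad \nu=1+z+\frac sk , \tag{2}$$

where $J_\nu$ is the Bessel function and the prime denotes $d/dz$. The Maxwell relation therefore reads

$$\eta=\eta_s+G_c\tau_M,\qquad \tau_M=\frac{J_{1+z}(z)}{4W\,J'_{1+z}(z)}, \tag{3}$$

where $\eta_s$ collects the fast contributions. For finite $N>1$ and real $s\ge0$, the exact transform lies between $1-\delta$ and $1$ times Eq. (2), with

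$$\delta=4\sqrt{\frac{W\tau_M}{N}}+\frac{2\sqrt z}{(N-1)^{3/2}} . \tag{4}$$

To obtain Eq. (2), fix the history of the reactions, which does not depend on the conformations. The dynamics is then linear:

$$\mathbf u_m(t)=\sum_n\Phi_{mn}(t)\,\mathbf u_n(0)+\text{independent isotropic noise}.$$

By the standard correspondence between Gaussian chains and random walks, $\Phi_{mn}$ is the probability that a walker goes from strand $n$ to strand $m$. The walker hops to each neighbour at rate $W$. It is lost if it steps off an end or if its strand breaks.

A small shear step $\epsilon$ sends $u^x$ to $u^x+\epsilon u^y$, so that

$$\langle u^x_mu^y_m\rangle=\epsilon\,\frac{b^2}{3}\sum_n\Phi_{mn}^2 .$$

The stress in a volume $V$ is $(3k_BT/b^2V)\sum_m\langle u^x_mu^y_m\rangle$. Hence $G(t)/G_c$ is the probability that *two* walkers, launched from the same random strand and hopping independently in the same history, coincide at time $t$. The same calculation for a uniaxial step, $u^x\to(1+\epsilon)u^x$, gives an excess normal stress $2\epsilon G(t)$, which we use below.

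The reactions now enter in a simple way. If the walkers are $j$ strands apart, breaking any of the $|j|+1$ strands under or between them ends the pair, since in a macroscopic sample two fragments never meet again. Reactions elsewhere only move the ends. Without losses at the ends, the separation is therefore a closed Markov process. Let $g_j(s)$ be the Laplace transform of the coincidence probability for initial separation $j$. It obeys

$$\left[s+4W+k(|j|+1)\right]g_j-2W(g_{j+1}+g_{j-1})=\delta_{j0}. \tag{5}$$

For $j\ge1$ this reads $g_{j+1}+g_{j-1}=2(\nu+j)g_j/z$. This is the Bessel recurrence, whose bounded solution is $g_j=CJ_{\nu+|j|}(z)$. At $j=0$, the identity $\nu J_\nu-zJ_{\nu+1}=zJ'_\nu$ [13] gives $C=1/[4WJ'_\nu(z)]$. Then $\hat\eta_c=G_cg_0$ is Eq. (2). The losses at the ends are bounded in note (a), which proves Eq. (4) and justifies the limit $N\to\infty$.

Equation (2) joins two regimes. For $z\to0$ it becomes $G_c/(s+k)$, a single Maxwell element of the kind assumed in Eq. (1). For $z\gg1$, define $\ell=(z/2)^{1/3}$ and $\tau_*=1/(k\ell)$. The transition asymptotics of $J_\nu$ [13] give

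$$\hat\eta_c(s)\simeq-\frac{G_c\tau_*}{2\ell}\,\frac{{\rm Ai}(s\tau_*)}{{\rm Ai}'(s\tau_*)},\qquad \eta_c\simeq0.686\,\frac{G_c}{\ell}\,\tau_* . \tag{6}$$

The relaxation rates are the magnitudes of the zeros of ${\rm Ai}'$ divided by $\tau_*$, that is $(1.019,\,3.248,\,4.820,\dots)/\tau_*$. At high frequency Eq. (6) returns the Rouse law $G_c/\sqrt{8Ws}$. In this regime $\delta\simeq2.34(\ell/N)^{1/2}+2.83(\ell/N)^{3/2}$, so the solution is asymptotically exact whenever $N\gg\ell$.

The fast-breaking Rouse regime has been studied by scaling [7] and asymptotic [10] methods, and we claim no priority for that limit as such. To our knowledge, the solution at arbitrary $k/W$ and the bound (4) are new.

We turn to the light scattering. In a one-component liquid with a bulk modulus of a few GPa, a shear modulus below $10^6$ Pa would relax less than $10^{-3}$ of the density fluctuations. Sulphur, however, is a solution of chains in rings, and its polymer fraction $\phi$ also fluctuates. We take the IRPCS signal to be this composition mode, and describe it by linear two-fluid hydrodynamics [14–16].

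Let $\psi=\delta\phi/\phi$ at wave vector $Q$, and let $v$ be the longitudinal polymer velocity. We assume an incompressible mixture without inertia, a wavelength long enough for a local description, and a ring–chain conversion that relaxes $\psi$ at rate $\Lambda$ without itself creating stress. Mass and force balance give

$$\dot\psi=-iQv-\Lambda\psi,\qquad \zeta v=-iQ(K\psi-\sigma),$$

$$\sigma(t)=2\int_0^tG(t-t')\,iQv(t')\,dt' ,$$

where $K$ is the osmotic modulus and $\zeta$ the friction per unit volume. Laplace transformation yields $\hat v=-iQK\hat\psi/(\zeta+2Q^2\hat\eta_c)$. By Onsager's regression principle, the normalized correlation function $f(t)$ has the transform

$$\hat f(s)=\left[s+\Lambda+\frac{1}{\tau_D+2\hat\eta_c(s)/K}\right]^{-1},\qquad \tau_D=\frac{\zeta}{KQ^2}. \tag{7}$$

For $\Lambda=0$ this is the Doi–Onuki form [16], with the Gaussian-strand factor 2 in place of their 4/3. Inserting Eq. (2) gives the whole line shape of the living polymer in closed form. What follows, however, holds for any relaxation spectrum, including one due to reptation.

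The mean time $\tau_c=\hat f(0)$ satisfies

$$\frac1{\tau_c}=\Lambda+\frac1{\tau_D+2\eta_c/K}. \tag{8}$$

The plateau modulus does not appear separately. Indeed, the replacement $G(t)\to\mu G(\mu t)$ multiplies $G_c$ by an arbitrary $\mu$, yet leaves $\eta$ and $\tau_c$ unchanged at every $Q$. *Their ratio therefore cannot determine $G_c$.*

The polymer content of Sulphur can be trapped by quenching [17], so from here on we assume $\Lambda\tau_c\ll1$. Then $\eta_c/\tau_c\le K/2$: the quantity read as a shear modulus has an osmotic ceiling.

Equation (1) reappears in one limit. Take a single Maxwell element and $\tau_D\to0$. Equation (7) then gives an instantaneous drop, followed by an exponential tail of weight $2G_c/(K+2G_c)$ and time $\tau_{\rm tail}=\tau_M(1+2G_c/K)$. If only the tail is fitted,

$$\frac{\eta_c}{\tau_{\rm tail}}=\left(\frac1{G_c}+\frac2K\right)^{-1},$$

which equals $G_c$ when $G_c\ll K$. This is the familiar slow mode of entangled solutions [15].

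Outside that limit, the shear modulus is carried by the *shape* of the decay. Define

$$R=\frac1{\tau_c^2}\int_0^\infty t f\,dt-1,\qquad \tau_w=\frac1{\eta_c}\int_0^\infty t\,G\,dt ,$$

so that $\tau_w$ is the terminal stress relaxation time. Differentiating Eq. (7) at $s=0$ gives $R=2\eta_c\tau_w/(K\tau_c^2)$. Eliminating $K$ with Eq. (8), we find

$$\eta_c=G_w\tau_w,\qquad \tau_w=\frac{R\,\tau_c^2}{\tau_c-\tau_D},\qquad G_w=\frac{\eta_c}{\tau_c}\,\frac{1-\tau_D/\tau_c}{R}. \tag{9}$$

This is the corrected Maxwell relation. It contains neither $K$ nor the factor 2. The time $\tau_D$ follows from the angular dependence of $\tau_c$. For a stretched exponential, $R=\beta\,\Gamma(2/\beta)/\Gamma(1/\beta)^2-1$.

Because $G(t)$ is a positive sum of exponentials, the Schwarz inequality gives $G_w\le G_c$. In our model $G_w=G_c$ for $z\to0$, and $G_w\simeq0.94\,G_c/\ell$ for $z\gg1$. Light scattering thus predicts a terminal time that a rheometer can check independently.

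It remains to see whether Eq. (8) accounts for Sulphur. This step is an estimate, not a proof. We take $\phi$ and the mean number $L$ of S$_8$ units per chain from the Tobolsky–Eisenberg equilibrium [1]:

$$\phi=\kappa(1-\phi)L^2,\qquad (1-\phi)\,e^{\Theta(1/T_\lambda-1/T)}=1-\frac1L .$$

Here $\Theta\simeq1600$ K, and $\kappa\simeq3\times10^{-12}$ at $T_\lambda$. For an athermal solution, the random phase approximation and the Stokes form of the cooperative diffusion coefficient [18] give (note (b))

$$K=\frac{k_BT}{v_0}\,\phi X,\qquad \xi=\frac a{\sqrt{12X}},\qquad \tau_D=\frac{6\pi\eta_s\xi}{k_BTQ^2},\qquad X=\frac1{2L}+\frac{\phi}{1-\phi}. \tag{10}$$

We use a ring volume $v_0=0.24$ nm³, a statistical length $a=0.77$ nm, a constant $\eta_s=7$ mPa·s, and $Q=1.55\times10^7$ m⁻¹ as in Ref. [5]. The viscosities are approximate one-figure values from the curve of Ref. [2]. At $T_\lambda$ the chains are still dilute, and we neglect $\eta_c$ there. Nothing is adjusted to the IRPCS data.

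**Table I.** Estimates from Eqs. (8) and (10).

| $T$ (°C) | $\phi$ | $\eta$ (Pa·s) | $K$ (Pa) | $\tau_D$ (µs) | $\tau_c$ (µs) | $\eta/\tau_c$ (Pa) | $\eta/\tau_D$ (Pa) |
|---|---|---|---|---|---|---|---|
| 159 | $1.4\times10^{-4}$ | 0.007 | 0.8 | 1400 | 1400 | 5 | 5 |
| 169 | 0.08 | 30 | $1.8\times10^5$ | 68 | 410 | $7\times10^4$ | $4\times10^5$ |
| 185 | 0.19 | 90 | $1.2\times10^6$ | 40 | 200 | $5\times10^5$ | $2\times10^6$ |
| 220 | 0.37 | 40 | $6\times10^6$ | 24 | 37 | $1\times10^6$ | $2\times10^6$ |
| 250 | 0.47 | 10 | $1.3\times10^7$ | 18 | 20 | $5\times10^5$ | $6\times10^5$ |

Three features reported in Ref. [5] emerge.

First, the relaxation is slowest at the transition, where it takes about a millisecond. Near $T_\lambda$ one has $X\simeq1/(2L)+\kappa L^2$, which is smallest at $L=(4\kappa)^{-1/3}$. This point lies about 0.02 K below $T_\lambda$ and gives $\tau_D\simeq1.6$ ms. A peak of $\xi$ at a polymerization transition is known from static theory [19]; here it sets the maximum of $\tau_c$. The mode is visible despite the tiny polymer content, because its intensity scales as $\phi/X$, which is already $2/3$ at $T_\lambda$.

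Second, $\eta/\tau_c$ rises by more than four decades in ten degrees, against the five reported. It starts from the Stokes value $k_BTQ^2/6\pi\xi$ and then follows the osmotic ceiling $K/2\propto\phi^2$.

Third, the ratio levels off at $5$–$10\times10^5$ Pa, against the reported $4$–$8\times10^5$ Pa. The levelling is a crossover from $K/2$, which keeps growing, to $\eta/\tau_D$, which eventually falls. At 185 °C the reported value is comparable to $K/2$, so on these estimates the condition $G_c\ll K$ behind Eq. (1) is not met.

These numbers are uncertain by factors of a few. Solvent quality is ignored, and $\xi$ reaches molecular size at high temperature. If the true $G_c$ is much smaller than $K$, the term $2\eta_c/K$ resides in a weak tail that a fit may miss, and the fit then returns roughly $\tau_D$. The last column of Table I shows that the same three features survive in that case, although Eq. (9) would then require the tail to be resolved. We do not address the signal well below $T_\lambda$, where the chains of Ref. [1] are too scarce to scatter appreciably. Nor do we predict $\eta(T)$: that would require $k(T)$ and $W(T)$, and evidence that reptation is negligible in Sulphur.

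The interpretation can be tested directly. A shear relaxation time does not depend on the scattering angle, whereas Eq. (8) makes $\tau_c$ linear in $Q^{-2}$, with intercept $2\eta_c/K$. According to Table I, the intercept is a minor part of $\tau_c$ at $T_\lambda$, about 80% of it between 169 and 185 °C, and below 10% at 250 °C.

In conclusion, we have obtained the chain term of the Maxwell relation in closed form for long living Rouse chains, with a controlled error, and have connected it to the measured correlation function. The viscoelastic picture of Sulphur proposed in Ref. [5] is retained. Its apparent modulus, however, is accounted for by osmotic and diffusive properties of the solution, and the terminal shear modulus is the one given by Eq. (9).

---

**(a)** *Proof of Eq. (4).* Fix $s\ge0$ and let $\hat P=\hat\eta_c/G_c$ at finite $N$. Let $e_i(t)$ be the rate at which pairs at separation $i$ lose a walker through an end. In the end-free process such a pair would continue from separation $i+1$. The Markov property therefore gives

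$$g_0-\hat P=\sum_{i\ge0}\hat e_i\,g_{i+1}\ \ge 0 .$$

The reaction history is stationary and reversible, and the hop rates are symmetric, so each path can be read backwards. A fraction $(N-1)/N$ of the chains has at least one strand, and the mean number of strands per chain is $N-1$. There are thus $2/N$ terminal positions per strand. Either walker may be the one lost, so $\hat e_i=(4W/N)h_i$. Here $h_i$ is the transformed coincidence probability of a pair launched on strands $1$ and $1+i$, counted from a random terminal position. Chains too short to hold the pair contribute zero.

Let $\theta$ be the first time at which the walkers' chain recombines on that side. It is exponential with rate $\gamma$ and independent of the hops. Before $\theta$ the end can only move inwards. The pair therefore survives until $\theta$ only if a free walk started at 1 avoids 0 until $\theta$. This has probability $p=1-r$, where $r\in(0,1)$ solves $W(r+r^{-1}-2)=\gamma$. Thus $p^2=\gamma r/W\le\gamma/W$.

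We have $0\le g_j\le g_0$, since a pair must first reach $j=0$ in order to coincide. Times after $\theta$ therefore contribute at most $p\,g_0$ to each $h_i$.

For times before $\theta$, the free propagator of the second walker, summed over its starting site, is at most one. These times contribute to $\sum_ih_i$ at most

$$\int_0^\infty e^{-\gamma t}\,{\rm Prob}(\text{no visit to 0 by time }t)\,dt=\frac p\gamma .$$

With $A=\sum_{j\ge1}g_j$, it follows that

$$g_0-\hat P\le\frac{4W}{N}\,p\,g_0\left(A+\frac1\gamma\right).$$

Summing Eq. (5) over $j$ gives $2k\sum_{j\ge1}jg_j\le1$. On the other hand,

$$\sum_{j\ge1}jg_j\ \ge\ \frac1{g_0}\sum_{j\ge1}g_j\sum_{i=1}^{j}g_i\ \ge\ \frac{A^2}{2g_0}.$$

Hence $A\le\sqrt{g_0/k}\le\sqrt{\tau_M/k}$. Inserting $p\le\sqrt{\gamma/W}$ and $\gamma=k(N-1)$ gives $g_0-\hat P\le\delta\,g_0$.

**(b)** Gaussian chains with exponentially distributed lengths have the form factor $2L/(1+Q^2a^2L/6)$. The random phase approximation then gives

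$$S^{-1}(Q)=\frac1{2\phi L}+\frac1{1-\phi}+\frac{Q^2a^2}{12\phi}=\frac X\phi\,(1+Q^2\xi^2),$$

and $K=\phi^2k_BT/[v_0S(0)]$. In Table I, $Q\xi<0.25$ throughout. The length $a$ is that of eight freely rotating bonds of 0.206 nm with a bond angle of 106°.

---

[1] A. V. Tobolsky and A. Eisenberg, J. Am. Chem. Soc. **81**, 780 (1959).

[2] R. F. Bacon and R. Fanelli, J. Am. Chem. Soc. **65**, 639 (1943).

[3] V. F. Kozhevnikov *et al.*, arXiv:physics/0405012.

[4] G. Monaco *et al.*, Phys. Rev. Lett. **95**, 255502 (2005).

[5] T. Scopigno, S. N. Yannopoulos, F. Scarponi, K. S. Andrikopoulos, D. Fioretto, and G. Ruocco, Phys. Rev. Lett. **99**, 025701 (2007). Comparisons are with the values quoted in its text.

[6] M. J. Stashick and R. A. Marriott, J. Chem. Phys. **152**, 044503 (2020).

[7] G. Faivre and J.-L. Gardissat, Macromolecules **19**, 1988 (1986).

[8] M. E. Cates, Macromolecules **20**, 2289 (1987); for Sulphur, Europhys. Lett. **4**, 497 (1987).

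[9] R. Granek and M. E. Cates, J. Chem. Phys. **96**, 4758 (1992).

[10] J. D. Peterson and M. E. Cates, J. Rheol. **64**, 1465 (2020).

[11] V. Chen, C. T. Drucker, C. Love, J. Peterson, and J. D. Peterson, arXiv:2407.07213.

[12] J.-L. Viovy, M. Rubinstein, and R. H. Colby, Macromolecules **24**, 3587 (1991).

[13] *NIST Digital Library of Mathematical Functions*, §§10.6 and 10.19(iii). For $\nu=z+\ell x$ with $x$ fixed and $z\to\infty$, $J_\nu(z)\simeq{\rm Ai}(x)/\ell$ and $J'_\nu(z)\simeq-{\rm Ai}'(x)/\ell^2$.

[14] F. Brochard and P.-G. de Gennes, Macromolecules **10**, 1157 (1977).

[15] M. Adam and M. Delsanti, Macromolecules **18**, 1760 (1985).

[16] M. Doi and A. Onuki, J. Phys. II (France) **2**, 1631 (1992).

[17] J. C. Koh and W. Klement, J. Phys. Chem. **74**, 4280 (1970).

[18] P.-G. de Gennes, *Scaling Concepts in Polymer Physics* (Cornell University Press, Ithaca, 1979).

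[19] J. Dudowicz, K. F. Freed, and J. F. Douglas, J. Chem. Phys. **112**, 1002 (2000).
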